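# Generalized principal eigenvalues and threshold dynamics for cooperative nonlocal dispersal systems without time periodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zhang constructed the generalized principal eigenvalue of a time-periodic cooperative nonlocal dispersal system and used it as a threshold for the nonlinear dynamics. We remove the periodicity. For bounded, uniformly continuous coefficients that are irreducible only on average, we prove a subexponential Harnack inequality, construct upper and lower control systems, and identify both Collatz–Wielandt numbers. These numbers coincide for almost periodic coefficients, which in the scalar case answers a question of Onyido and Shen. We deduce the nonlinear threshold theorem. In the critical periodic case we prove extinction in $L^1$ without an upper solution, and we give a necessary and sufficient condition for uniform extinction. This also corrects the critical statement of Wang and Zhang.

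## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^N$ be bounded, open and connected, and let $X=C(\overline\Omega,\mathbb R^m)$. For $u\in X$, $\max u$ and $\min u$ are taken over all points and components. Put
$$\|u\|=\max|u|,\qquad \|u\|_1=\sum_i\int_\Omega|u_i|,\qquad \mathbf 1=(1,\dots,1).$$
On $\mathbb R^m$ we use the maximum norm. Inequalities, products and logarithms of vectors are componentwise, and $u\gg0$ means that all components are positive. A matrix is *cooperative* if its off-diagonal entries are nonnegative.

We study
$$u'=A(t)u:=\mathcal K(t)u+L(\cdot,t)u,\qquad (\mathcal K(t)u)(x)=\int_\Omega K(x,y,t)u(y)\,dy,\tag{1.1}$$
under two hypotheses.

**(H1)** The $m\times m$ matrix functions $K,L$ are bounded and uniformly continuous, $K\ge0$, and $L$ is cooperative. For some $\kappa>0$, $K_{ii}(x,y,t)\ge\kappa$ for all $i,t$ whenever $|x-y|<\kappa$.

**(H2)** There are $\tau_0,\kappa_0>0$ such that, for all $s\in\mathbb R$ and all nonempty proper subsets $I\subset\{1,\dots,m\}$,
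$$\int_s^{s+\tau_0}\!\!\int_\Omega\ \sum_{i\notin I,\,k\in I}\Big(L_{ik}(x,t)+\int_\Omega K_{ik}(x,y,t)\,dy\Big)dx\,dt\ge\kappa_0 .$$

Almost periodicity in $t$ is always understood uniformly in the other variables. For periodic or almost periodic coefficients, (H2) says that the space-time mean of $L+\int K\,dy$ is irreducible. The setting of [WZ] is therefore a special case.

Let $\Phi(t,s)$ be the evolution family of (1.1), and put $\mathscr L\phi=A(t)\phi-\phi'$. Define
$$\lambda^-=\liminf_{t-s\to\infty}\frac{\log\|\Phi(t,s)\|}{t-s},\qquad \lambda^+=\limsup_{t-s\to\infty}\frac{\log\|\Phi(t,s)\|}{t-s},$$
$$\mathcal P=\Big\{\phi\in C^1(\mathbb R,X):\ \inf_t\min\phi(t)>0,\ \sup_t\|\phi(t)\|<\infty\Big\}.$$
A *principal eigenvalue* is an eigenvalue of $\mathscr L$ with an eigenfunction in $\mathcal P$. It need not exist.

The *hull* $Y$ is the closure of the time translates of $\omega_0=(K,L)$ under locally uniform convergence. It is a compact metric space and carries the translation flow $\sigma_t$.

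### 1.2 Best previous results

* **Periodic systems.** Building on [RS, BS], Wang and Zhang [WZ, Theorem 1.1] treat periodic $L$ and diagonal, time-independent $K$. They approximate the spectral bound $s(\mathscr L)$ from both sides by principal eigenvalues of monotone control systems. They also prove the Collatz–Wielandt formula and continuity in $L$. Their Theorem 1.2 concerns the threshold dynamics. For critical extinction it assumes strong subhomogeneity and an upper solution.
* **Coupled dispersal.** Wu, Li, Sun and Vo [WLSV] allow coupled, time-periodic kernels and obtain smooth control systems. Their Collatz–Wielandt formula assumes irreducibility at every point.
* **Autonomous nonlinear systems.** Zhang and Zhao [ZZ] treat homogeneous nonlinear operators. Their threshold results need irreducibility and strict subhomogeneity at only one point. In the critical case they prove extinction when the homogeneous problem has a continuous, strictly positive supersolution.
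* **Almost periodic scalar equations.** Onyido and Shen [OS1] introduce lower and upper generalized principal eigenvalues and prove $\lambda_{PE}\le\lambda_{PE}'=\lambda^-=\lambda^+$. They obtain equality for uniform limits of periodic coefficients and ask whether it always holds. In [OS2] they show that $\lambda_{PE}$ is the threshold for existence of a uniformly positive almost periodic solution.

### 1.3 New results

Throughout, (H1) and (H2) hold. The key estimate is the following.

**Theorem 1 (subexponential Harnack inequality).** For every $\delta>0$ there is $C_\delta$ such that
$$\|\Phi(t,s)\|=\max\Phi(t,s)\mathbf 1\le C_\delta e^{\delta(t-s)}\min\Phi(t,s)\mathbf 1\qquad(t\ge s).$$

One cannot take $\delta=0$, even for autonomous systems (Example 1). The next theorem extends [WZ, Theorem 1.1] to arbitrary time dependence.

**Theorem 2.**

(a) For each $\varepsilon>0$, the equation $\mathscr L\phi=\varepsilon\phi\log\phi$ has a unique solution $\phi_\varepsilon\in\mathcal P$. It is stationary, $T$-periodic or almost periodic if the coefficients are. Put $v_\varepsilon=\varepsilon\log\phi_\varepsilon$, $v_\varepsilon^+(t)=\max v_\varepsilon(t)$ and $v_\varepsilon^-(t)=\min v_\varepsilon(t)$. As $\varepsilon\to0$,
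$$\sup_t(v^+_\varepsilon-v^-_\varepsilon)\to0,\qquad \sup_t v_\varepsilon^+\to\lambda^+,\qquad \inf_t v_\varepsilon^-\to\lambda^-.$$
Thus the upper and lower control matrices $L+\operatorname{diag}(v^\pm_\varepsilon\mathbf 1-v_\varepsilon)$ converge uniformly to $L$. The corresponding systems have the exact positive solutions $\phi_\varepsilon(t)\exp\int_0^tv_\varepsilon^\pm$.

(b) We have
$$\lambda^-=\sup\{\lambda:\mathscr L\phi\ge\lambda\phi\text{ for some }\phi\in\mathcal P\},$$
$$\lambda^+=\inf\{\lambda:\mathscr L\phi\le\lambda\phi\text{ for some }\phi\in\mathcal P\}.$$
The test functions $\phi_\varepsilon$ suffice. Moreover, $\lambda^+$ is the spectral bound of $\mathscr L$ on $C_b(\mathbb R,X)$ and belongs to its spectrum. The same holds on the $T$-periodic or almost periodic functions, if the coefficients are of that type.

(c) For every $\delta>0$ there are $\rho,C>0$ with the following property. If $\tilde A$ has continuous coefficients, $\tilde K\ge0$, $\tilde L$ is cooperative and $\sup_t\|\tilde A(t)-A(t)\|\le\rho$, then
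$$\big|\log\|\tilde\Phi(t,s)\|-\log\|\Phi(t,s)\|\big|\le\delta(t-s)+C .$$
In particular, $\lambda^\pm$ are continuous in $(K,L)$.

(d) If the flow on $Y$ is uniquely ergodic, for example if the coefficients are almost periodic, then $\lambda^-=\lambda^+$.

(e) Suppose $\lambda^-=\lambda^+=:\lambda$. There are diagonal perturbations $L_-^\delta\le L\le L_+^\delta$, $0<\delta\le1$, monotone in $\delta$ and with $\|L^\delta_\pm-L\|\le16\delta$, whose operators have principal eigenvalues $\lambda^\delta_\pm$. As $\delta\downarrow0$, we have $\lambda^\delta_-\uparrow\lambda$ and $\lambda_+^\delta\downarrow\lambda$ strictly. The perturbations and eigenfunctions inherit periodicity and almost periodicity.

By (b), the Collatz–Wielandt equality holds *if and only if* $\lambda^-=\lambda^+$.

Now consider nonnegative solutions of
$$u'=\mathcal K(t)u+f(x,t,u),\tag{1.2}$$
where $K$ satisfies (H1). The loss terms $-d_i^*(x)u_i$ of [WZ] are included in $f$.

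**(F1)** $f(x,t,0)=0$. The Jacobian $D_uf$ is cooperative, and it is bounded and uniformly continuous on $\overline\Omega\times\mathbb R\times[0,R]^m$ for each $R$. Also $f(x,t,\rho u)\ge\rho f(x,t,u)$ for $u\ge0$ and $0\le\rho\le1$.

**(F2)** For each $R$ there are $\tau_0,\kappa_0>0$ such that, for all $s$ and all nonempty proper $I$,
$$\int_s^{s+\tau_0}\!\!\int_\Omega\ \min_{u\in[0,R]^m}\sum_{i\notin I,\,k\in I}\Big(\partial_{u_k}f_i(x,t,u)+\int_\Omega K_{ik}\,dy\Big)dx\,dt\ge\kappa_0 .$$

**(F3)** There is $\tau_*>0$ such that, for all $R>1$ and $\rho\in(0,1)$,
$$\inf_s\int_s^{s+\tau_*}\!\!\int_\Omega\ \min_{u\in[1/R,R]^m}\sum_i\big(f_i(x,t,\rho u)-\rho f_i(x,t,u)\big)dx\,dt>0 .$$

For periodic systems satisfying (F1), conditions (F2) and (F3) hold once the irreducibility and the strict subhomogeneity of [WZ] each hold at a single point $(x,t)$.

We take $L=D_uf(\cdot,\cdot,0)$, which satisfies (H1) and (H2). Let $S(t,s)$ be the solution operator of (1.2).

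**Theorem 3.** Assume (F1)–(F3).

(a) Equation (1.2) has a solution $U\in\mathcal P$ if and only if $\lambda^->0$ and
$$\sup_{t\ge s}\|S(t,s)\mathbf 1\|<\infty.\tag{B}$$
In that case $U$ is unique, and $\|S(s+t,s)u_0-U(s+t)\|\to0$ as $t\to\infty$. The convergence is uniform in $s\in\mathbb R$ and in $u_0$ from each set
$$X_R=\{u_0\ge0:\ \|u_0\|\le R,\ \|u_0\|_1\ge1/R\}.$$
If $K$ and $f$ are $T$-periodic, or almost periodic (locally uniformly in $u$), so is $U$.

(b) If $\lambda^+<0$, every solution tends to zero exponentially in $X$.

(c) If $\lambda^+=0$, every bounded solution on $[0,\infty)$ satisfies
$$\lim_{h\to\infty}\ \sup_{s\ge0}\frac1h\int_s^{s+h}\|u(t)\|_1\,dt=0 .$$

By comparison, (B) holds if there is a supersolution in $\mathcal P$, or an upper solution as in [WZ]. The time average in (c) cannot be removed for almost periodic equations (Example 2). For periodic systems the critical case can be decided completely.

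**Theorem 4.** Let $K,f$ be $T$-periodic, assume (F1) and (F2), and let $\lambda^+=0$. Suppose there is a set $E\subset\Omega\times[0,T]$ of positive measure such that $f(x,t,u)\ne L(x,t)u$ for all $(x,t)\in E$ and $u\gg0$.

(a) Every solution satisfies $\|u(t)\|_1\to0$.

(b) Consider the following condition.

> **(N)** For no $x\in\overline\Omega$ does the ODE $z'=f(x,t,z)$ have a nonzero, nonnegative $T$-periodic solution.

If (N) holds, every solution tends to zero uniformly. If (N) fails, every nonzero solution has $\liminf_{t\to\infty}\|u(t)\|>0$.

(c) Condition (N) holds if each $x\in\overline\Omega$ satisfies one of the following:

1. $f_i(x,t,u)<(L(x,t)u)_i$ whenever $u\ge0$ and $u_i>0$;
2. $\int_0^TL(x,t)\,dt$ is irreducible, and for some $t$ we have $f(x,t,u)\neq L(x,t)u$ for all $u\gg0$.

Theorem 4 assumes no boundedness, upper solution or eigenfunction. Its hypothesis on $E$ follows from the strict subhomogeneity assumed in [WZ]. Example 1 satisfies all hypotheses of [WZ, Theorem 1.2(3)] but violates (N). The uniform extinction asserted there is therefore false as stated.

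Finally, Theorem 5 in Section 8 answers the question of Onyido and Shen, on bounded domains and on $\mathbb R^N$.

We do not address the smoothness of control systems obtained in [WLSV], or the nondifferentiable reactions of [ZZ].

**Credit for methods.** The equation in Theorem 2(a) is a form of the vanishing discount method of homogenization [I]. That method was used for scalar nonlocal equations in spatially almost periodic media in [Z, LZ]. Theorem 3(a) uses the classical part-metric argument, as in [RS, OS2]. The use of Brouwer's theorem in Section 6 follows an idea from small-gain theory [DRW].

## 2. A mixing estimate

Fix $\Lambda$ bounding $\|L(x,t)\|$, the norms of $A(t)$ on $X$ and on $L^1$, and the norm of $\mathcal K(t):L^1\to X$. Let $\Gamma_x(t,s)$ be the evolution matrix of $z'=L(x,t)z$. Since $L+\Lambda\,\mathrm{Id}\ge0$ and $\mathcal K\ge0$, Picard iteration gives
$$(\Phi(t,s)u)(x)\ge\Gamma_x(t,s)u(x)\ge e^{-\Lambda(t-s)}u(x)\qquad(u\ge0,\ t\ge s).\tag{2.1}$$
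In particular $\|\Phi(t,s)\|=\|\Phi(t,s)\mathbf 1\|$. Applied to differences, this positivity gives the usual comparison principle for cooperative nonlinear equations, which we use freely.

**Lemma 1.** Put $\tau=m(\tau_0+1)$. Let $B(x,t)$ be continuous and cooperative, with $\|B\|\le\Lambda$. Suppose the inequality in (H2) holds with $B$ in place of $L$ on every subinterval of $[s,s+\tau]$ of length $\tau_0$. If $z\ge0$ and $z'\ge\mathcal Kz+Bz$ on $[s,s+\tau]$, then
$$\min z(s+\tau)\ge c\|z(s)\|_1,$$
where $c>0$ depends only on $\Omega,m,\kappa,\kappa_0,\tau_0,\Lambda$.

*Proof.* Let $\mathcal Gg(x)=\int_{\{y\in\Omega:|x-y|<\kappa\}}g$. By compactness and connectedness, there is $n$ such that any two points of $\overline\Omega$ are joined by a chain in $\overline\Omega$ of $n$ steps shorter than $\kappa/3$. Balls of radius $\kappa/3$ centred in $\overline\Omega$ meet $\Omega$ in measure at least some $\nu>0$. Hence the kernel of $\mathcal G^n$ is at least $\nu^{n-1}$.

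From $z_i'\ge\kappa\mathcal Gz_i-\Lambda z_i$ we get $z_i(t+h)\ge e^{-\Lambda h}(\kappa h)^n\mathcal G^nz_i(t)/n!$. Thus
$$\min z_i(t')\ge c\int_\Omega z_i(t)\qquad(s\le t,\ \ t+1\le t'\le s+\tau).\tag{2.2}$$

Put $t_j=s+1+(j-1)(\tau_0+1)$. We claim that for each $j\le m$ there is a set $I$ of $j$ indices such that $z_k\ge c_j\|z(s)\|_1$ on $\overline\Omega\times[t_j,s+\tau]$ for all $k\in I$.

For $j=1$, apply (2.2) to a component of largest mass. Suppose the claim holds for some $j<m$. Integrating the inequalities with $i\notin I$ over $\Omega\times[t_j,t_j+\tau_0]$ gives
$$\sum_{i\notin I}\int_\Omega z_i(t_j+\tau_0)\ge e^{-\Lambda\tau_0}\kappa_0c_j\|z(s)\|_1 .$$
Now (2.2) adds one index to $I$. The case $j=m$ proves the lemma. ∎

Apply Lemma 1 on $[t-\tau,t]$ and use $\|\Phi(t,t-\tau)\|_{L^1\to L^1}\le e^{\Lambda\tau}$. With a new constant $c$,
$$\min\Phi(t,s)\mathbf 1\ge c\,\|\Phi(t,s)\mathbf 1\|_1\qquad(t\ge s).\tag{2.3}$$
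For $t-s\le\tau$ this follows directly from $e^{-\Lambda\tau}\le\Phi(t,s)\mathbf 1\le e^{\Lambda\tau}$.

## 3. Proof of Theorem 1

By (2.3), the minimum is comparable to the mass. We must exclude peaks that grow exponentially faster than the mass. The difficulty is that off-diagonal entries of $L$ may vanish, so the matrices $\Gamma_x$ at nearby points need not be comparable entry by entry. Their diagonal entries are comparable. We show that, for each ergodic measure, the diagonal entries carry all the growth.

We use two published results. Let $\sigma$ be a continuous map of a compact metric space $Y$. Let $D_n$ be continuous functions with $|D_n|\le Cn$ and $D_{n+k}\le D_n+D_k\circ\sigma^n$.

* **Kingman's theorem** [Ki]. For each ergodic invariant probability measure $\mu$, $D_n/n$ converges a.e. to the constant $\lim\frac1n\int D_n\,d\mu$.
* **The semi-uniform ergodic theorem** [Sc, SS]. We have $\lim\frac1n\max_YD_n=\sup_\mu\lim\frac1n\int D_n\,d\mu$, where the supremum is over such measures.

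Take for $Y$ the hull, and $\sigma=\sigma_1$. Every $\omega\in Y$ satisfies (H1) and (H2) with the same constants and modulus of continuity. The associated families $\Phi^\omega$ and $\Gamma^\omega_x$ are continuous in $\omega$ and $x$, by Gronwall's inequality. Put
$$a_n(\omega)=\log\|\Phi^\omega(n,0)\|,\qquad b_n(\omega)=\log\min\Phi^\omega(n,0)\mathbf 1 .$$
Then $a_n$ is subadditive and $b_n$ is superadditive, so $D_n=a_n-b_n\ge0$ is subadditive.

It suffices to prove $\max_YD_n=o(n)$, since fractional times cost only a factor $e^{2\Lambda}$. Fix an ergodic $\mu$, and let $\beta$ be the a.e. limit of $b_n/n$. By the two quoted results, it is enough to show that
$$\limsup a_n/n\le\beta\qquad\mu\text{-a.e.}\tag{3.1}$$

**Step 1: diagonal entries.** Fix $x$ and $i$, and let $g_n(\omega)=\log\Gamma^\omega_x(n,0)_{ii}$. This sequence is superadditive and $|g_n|\le\Lambda n$.

Fix $n$ and $\delta>0$. There is a neighbourhood $V$ of $x$ such that $\log\Gamma_y^\omega(n,0)_{ii}\ge g_n(\omega)-\delta$ for all $y\in V$ and $\omega\in Y$. By (2.1) and (2.3),
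$$b_{kn}\ge\log(c|V\cap\Omega|)+\sum_{j=0}^{k-1}(g_n\circ\sigma^{jn}-\delta).$$
Integrate, divide by $k$, and let $k\to\infty$ and then $\delta\to0$. This gives $\int g_n\,d\mu\le n\beta$. Hence $g_n/n$ converges a.e. to a constant $\theta_i\le\beta$.

**Step 2: the whole matrix at a fixed point.** Fix $x$, and fix an $\omega$ for which the $m$ limits of Step 1 hold. Write $\Gamma=\Gamma_x^\omega$. For integers $0\le p\le q\le n$,
$$\Gamma(q,p)_{ii}\le\frac{\Gamma(q,0)_{ii}}{\Gamma(p,0)_{ii}}\le e^{\beta(q-p)+r_n},\tag{3.2}$$
where
$$r_n=2\max_{i,\ p\le n}\big|\log\Gamma(p,0)_{ii}-p\theta_i\big|=o(n).$$

The sum of the entries of $\Gamma(n,0)$ is the sum, over all paths $(i_0,\dots,i_n)$, of the weights $\prod_j\Gamma(j+1,j)_{i_{j+1}i_j}$. We cut each path into loops. Put $p_1=0$. Given $p_j$, let $q_j$ be the last time the path visits $k_j:=i_{p_j}$. If $q_j<n$, put $p_{j+1}=q_j+1$. The $k_j$ are distinct, so the process ends with $q_l=n$ for some $l\le m$.

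The paths with given data $(k_j,p_j,q_j)_{j\le l}$ have total weight at most
$$e^{\Lambda(l-1)}\prod_{j=1}^l\Gamma(q_j,p_j)_{k_jk_j}.$$
Here $\sum_j(q_j-p_j)=n-l+1$, and there are at most $C(n+1)^m$ choices of data. By (3.2),
$$\|\Gamma(n,0)\|\le C(n+1)^me^{\beta n+mr_n}.$$
Kingman's theorem now gives, for every $x\in\overline\Omega$,
$$\lim_n\frac1n\int\log\|\Gamma^\omega_x(n,0)\|\,d\mu(\omega)\le\beta.\tag{3.3}$$

**Step 3: uniformity in $x$.** Fix $\delta>0$. By (3.3), for each $x$ there is an integer $k$ such that
$$h_x(\omega)=k^{-1}\log\|\Gamma_x^\omega(k,0)\|+\delta$$
satisfies $\int h_x\,d\mu\le\beta+2\delta$. On a neighbourhood $V_x$ of $x$ we have $\log\|\Gamma^\omega_y(k,0)\|\le kh_x(\omega)$ for all $\omega$.

For each residue class modulo $k$, split an integer interval $[p,n]$ at the points of that class. This gives blocks of length $k$ and at most two shorter pieces. Use submultiplicativity and average over the $k$ classes:
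$$\log\|\Gamma_y^\omega(n,p)\|\le\sum_{j=p}^{n-1}h_x(\sigma^j\omega)+C_x\qquad(y\in V_x).$$
Cover $\overline\Omega$ by finitely many $V_x$, and apply Birkhoff's theorem to the corresponding $h_x$. For a.e. $\omega$ we obtain, uniformly in real $s\in[0,n]$,
$$\sup_y\|\Gamma^\omega_y(n,s)\|\le e^{(\beta+2\delta)(n-s)+o(n)}.\tag{3.4}$$

**Step 4: conclusion.** Let $u(t)=\Phi^\omega(t,0)\mathbf 1$. By (2.3) and (2.1), for a.e. $\omega$ and uniformly in $s\in[0,n]$,
$$\|\mathcal K^\omega(s)u(s)\|\le\Lambda\|u(s)\|_1\le Ce^{b_{\lceil s\rceil}(\omega)}\le e^{\beta s+o(n)}.$$
Insert this and (3.4) into Duhamel's formula
$$u(y,n)=\Gamma_y^\omega(n,0)\mathbf 1+\int_0^n\Gamma_y^\omega(n,s)\,(\mathcal K^\omega(s)u(s))(y)\,ds .$$
We get $a_n(\omega)\le(\beta+2\delta)n+o(n)$. Letting $\delta\to0$ along a sequence proves (3.1). ∎

## 4. Proof of Theorem 2

Let $\phi\in\mathcal P$ and $C_\phi=\log(\sup\phi/\inf\phi)$, and let $p(t)$ be a continuous scalar function. If $\mathscr L\phi\ge p\phi$, then $\phi\exp\int p$ is a subsolution of (1.1). The reverse inequality gives a supersolution. Hence
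$$\begin{aligned}\mathscr L\phi\ge p\phi&\ \Longrightarrow\ \log\|\Phi(t,s)\|\ge\textstyle\int_s^tp-C_\phi,\\ \mathscr L\phi\le p\phi&\ \Longrightarrow\ \log\|\Phi(t,s)\|\le\textstyle\int_s^tp+C_\phi.\end{aligned}\tag{4.1}$$

**(a)** For $\omega\in Y$ consider
$$w'=A^\omega(t)w-\varepsilon w\log w.\tag{4.2}$$
For $M\ge\Lambda/\varepsilon$, the constants $e^{-M}\mathbf 1$ and $e^{M}\mathbf 1$ are a subsolution and a supersolution. So solutions with strictly positive data are global.

If $w$ solves (4.2), so does $\exp(Me^{-\varepsilon(t-s)})\,w$ for every real $M$. By comparison, any two positive solutions satisfy
$$\|\log w(t)-\log\tilde w(t)\|\le e^{-\varepsilon(t-s)}\|\log w(s)-\log\tilde w(s)\|.\tag{4.3}$$

Let $H^r(\omega)$ be the value at time $0$ of the solution equal to $\mathbf 1$ at time $-r$. For $r'\ge r$, (4.3) gives $\|\log H^{r'}-\log H^r\|\le e^{-\varepsilon r}\Lambda/\varepsilon$. Thus $H^r$ converges uniformly to a continuous map $H_\varepsilon:Y\to X$.

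The function $\phi_\varepsilon(t)=H_\varepsilon(\sigma_t\omega_0)$ is a locally uniform limit of solutions of (4.2) with $\omega=\omega_0$. It is therefore a solution in $\mathcal P$, and it is unique by (4.3). This representation also shows that $\phi_\varepsilon$ is uniformly continuous in $(x,t)$ and inherits stationarity, periodicity and almost periodicity.

Now fix $h>0$, and let $w$ solve (4.2) with $\omega=\omega_0$ and $w(s)=\mathbf 1$. Comparison with $e^{\pm\Lambda(t-s)}\mathbf 1$ gives $|\varepsilon\log w|\le\varepsilon\Lambda h$ on $[s,s+h]$. Therefore
$$e^{-\varepsilon\Lambda h^2}\Phi(s+h,s)\mathbf 1\le w(s+h)\le e^{\varepsilon\Lambda h^2}\Phi(s+h,s)\mathbf 1 .$$
Compare $\phi_\varepsilon$ with $\exp(Me^{-\varepsilon(t-s)})w$, where $M=v_\varepsilon^\pm(s)/\varepsilon$. This gives
$$\begin{aligned}v^+_\varepsilon(s+h)&\le e^{-\varepsilon h}v^+_\varepsilon(s)+\varepsilon\log\|\Phi(s+h,s)\|+\varepsilon^2\Lambda h^2,\\ v^-_\varepsilon(s+h)&\ge e^{-\varepsilon h}v^-_\varepsilon(s)+\varepsilon\log\min\Phi(s+h,s)\mathbf 1-\varepsilon^2\Lambda h^2.\end{aligned}$$
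Take suprema or infima over $s$ in these inequalities and in their difference. Since $\varepsilon/(1-e^{-\varepsilon h})\to1/h$,
$$\begin{aligned}\limsup_{\varepsilon\to0}\ \sup_t v_\varepsilon^+&\le\frac1h\sup_s\log\|\Phi(s+h,s)\|,\\ \liminf_{\varepsilon\to0}\ \inf_t v^-_\varepsilon&\ge\frac1h\inf_s\log\min\Phi(s+h,s)\mathbf 1,\\ \limsup_{\varepsilon\to0}\ \sup_t(v^+_\varepsilon-v^-_\varepsilon)&\le\frac1h\sup_s\log\frac{\|\Phi(s+h,s)\|}{\min\Phi(s+h,s)\mathbf 1}.\end{aligned}$$
Let $h\to\infty$. By Theorem 1, the three left sides are respectively at most $\lambda^+$, at least $\lambda^-$, and zero.

Conversely, $v_\varepsilon^-\phi_\varepsilon\le\mathscr L\phi_\varepsilon\le v_\varepsilon^+\phi_\varepsilon$. So (4.1) gives
$$\int_s^tv_\varepsilon^--C_{\phi_\varepsilon}\le\log\|\Phi(t,s)\|\le\int_s^tv_\varepsilon^++C_{\phi_\varepsilon}.\tag{4.4}$$
Hence $\inf v^-_\varepsilon\le\lambda^-$ and $\sup v_\varepsilon^+\ge\lambda^+$. This proves the three limits. The assertion on control matrices follows from $\mathscr L\phi_\varepsilon=v_\varepsilon\phi_\varepsilon$.

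**(b)** The two formulas follow from (4.1) and (a). For $\operatorname{Re}z>\lambda^+$, the resolvent on each of the stated spaces is
$$((z-\mathscr L)^{-1}g)(t)=\int_0^\infty e^{-zr}\Phi(t,t-r)g(t-r)\,dr .$$
For real $z>\lambda^+$, the function $\psi_z=(z-\mathscr L)^{-1}\mathbf 1$ lies in $\mathcal P$ by (2.1). It satisfies
$$\mathscr L\psi_z=z\psi_z-\mathbf 1\le(z-1/\sup\psi_z)\psi_z.$$
By (4.1), $\sup\psi_z\ge1/(z-\lambda^+)$. The resolvent is thus unbounded as $z\downarrow\lambda^+$, so $\lambda^+$ is in the spectrum.

**(c)** Choose $\varepsilon$ with $v_\varepsilon^+-v_\varepsilon^-\le\delta/2$, and put $\rho=\frac\delta2e^{-C_{\phi_\varepsilon}}$. Then $|(\tilde A-A)\phi_\varepsilon|\le\frac\delta2\phi_\varepsilon$. So (4.4) holds for $\tilde\Phi$ with $v_\varepsilon^\pm\pm\delta/2$ in place of $v^\pm_\varepsilon$. Subtract the two estimates.

**(d)** The function $v_\varepsilon^+$ is a continuous function on $Y$ evaluated along an orbit. By unique ergodicity, its averages over $[s,t]$ converge as $t-s\to\infty$, uniformly in $s$. By (4.4), $\lambda^+-\lambda^-\le\sup(v_\varepsilon^+-v_\varepsilon^-)$, which tends to zero.

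**(e)** By (a), $v_\varepsilon\to\lambda\mathbf 1$ uniformly. Put $\delta_n=4^{-n}$, and choose $\varepsilon_n$ with $|v_{\varepsilon_n}-\lambda\mathbf 1|\le\delta_n$. For $\delta\in(\delta_{n+1},\delta_n]$ define
$$\lambda_\pm^\delta=\lambda\pm(2\delta_n+\delta),\qquad L^\delta_\pm=L+\operatorname{diag}(\lambda^\delta_\pm\mathbf 1-v_{\varepsilon_n}).$$
Then $\phi_{\varepsilon_n}$ is an eigenfunction for $L_\pm^\delta$ with eigenvalue $\lambda^\delta_\pm$. The diagonal entries of $\pm(L^\delta_\pm-L)$ lie in $(\delta_n,4\delta_n]$ and increase with $\delta$ on $(\delta_{n+1},\delta_n]$. Since $4\delta_{n+1}=\delta_n$, all the assertions follow. ∎

## 5. Proof of Theorem 3

Letting $\rho\to0$ in (F1) gives $f(x,t,u)\le L(x,t)u$. Hence solutions are global, $S(t,s)$ preserves order, and
$$0\le S(t,s)u\le\Phi(t,s)u,\qquad S(t,s)(\rho u)\ge\rho S(t,s)u\quad(0\le\rho\le1).\tag{5.1}$$
This proves (b).

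If $p,q$ are continuous functions with values in $[0,R]^m$, then $f(q)-f(p)=B(q-p)$, where
$$B=\int_0^1D_uf\big(x,t,p+\theta(q-p)\big)\,d\theta.$$
By (F2), Lemma 1 applies to all these matrices $B$. Its constants $\tau,c$, and a bound $\Lambda_R$ for $\|B\|$, depend only on $R$.

**Lemma 2.** For $R>1$ and $\rho\in(0,1)$ there are $\tau_1,\gamma>0$ with the following property. If $u$ is a solution on $[s,\infty)$ with $u\le R\mathbf 1$ and $\|u(s)\|_1\ge1/R$, then
$$S(s+\tau_1,s)(\rho u(s))\ge(\rho+\gamma)\,u(s+\tau_1).$$

*Proof.* Lemma 1, with $p=0$ and $q=u$, gives $u\ge ce^{-\Lambda_R\tau_*}/R$ on the interval $J=[s+\tau,s+\tau+\tau_*]$.

Let $w(t)=S(t,s)(\rho u(s))$, so that $\rho u\le w\le u$. The function $z=w-\rho u\ge0$ solves
$$z'=\mathcal Kz+Bz+g,\qquad g=f(\rho u)-\rho f(u)\ge0,$$
with $B$ as above. By (F3), $\int_J\|g\|_1\ge\kappa'$ for some $\kappa'>0$ depending only on $R$ and $\rho$. Hence $\|z(s+\tau+\tau_*)\|_1\ge e^{-\Lambda_R\tau_*}\kappa'$.

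A second application of Lemma 1 gives the claim, with $\tau_1=2\tau+\tau_*$ and $\gamma=ce^{-\Lambda_R\tau_*}\kappa'/R$. ∎

With $\rho=1/2$, Lemma 2 and (5.1) give $\Phi(s+\tau_1,s)u(s)\ge(1+2\gamma)u(s+\tau_1)$. Suppose now that $u\le R\mathbf 1$, and that $[s,t]$ contains $n$ nonoverlapping intervals $[s_j,s_j+\tau_1]$ with $\|u(s_j)\|_1\ge1/R$. Using (5.1) between these intervals, we get
$$u(t)\le(1+2\gamma)^{-n}\Phi(t,s)u(s).\tag{5.2}$$

**Necessity in (a).** Let $U\in\mathcal P$ be a solution, and take $R$ large. Then (5.2), with $n=\lfloor(t-s)/\tau_1\rfloor$, gives $\lambda^-\ge\tau_1^{-1}\log(1+2\gamma)>0$. Also $S(t,s)\mathbf 1\le S(t,s)(RU(s))\le RU(t)$, which gives (B).

**Sufficiency in (a).** By Theorem 2(b), there are $\phi\in\mathcal P$ and $\delta>0$ with $\mathscr L\phi\ge\delta\phi$. Since $f(\rho\phi)-\rho L\phi=o(\rho)$ uniformly, $\rho\phi$ is a subsolution of (1.2) for all small $\rho>0$.

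Let $u_0\in X_R$ with $R>1$. By (B), the solution $S(t,s)u_0\le RS(t,s)\mathbf 1$ is uniformly bounded. By Lemma 1, it exceeds a fixed small multiple of $\phi$ at time $s+\tau$, and hence at all later times. So there is $R'$, depending only on $R$, such that
$$S(t,s)u_0\in X_{R'},\qquad S(t,s)u_0\ge\mathbf 1/R'\qquad(t\ge s+\tau).\tag{5.3}$$

Let $u,w$ be two such solutions, and fix $\rho\in(0,1)$. Take $\tau_1,\gamma$ from Lemma 2 for $R'$ and $\rho$. Let $r(t)$ be the largest $r\le\rho$ with $w(t)\ge ru(t)$. By (5.1), $r$ is nondecreasing, and by (5.3), $r(s+\tau)\ge\min(\rho,R'^{-2})$. For $t\ge s+\tau$,
$$w(t+\tau_1)\ge\frac{r(t)}\rho\, S(t+\tau_1,t)(\rho u(t))\ge r(t)\Big(1+\frac\gamma\rho\Big)u(t+\tau_1).$$
Thus $r$ reaches $\rho$ within a time depending only on $R$ and $\rho$. Exchanging $u$ and $w$, and taking $\rho$ close to $1$, gives
$$\sup_s\ \sup_{u_0,w_0\in X_R}\|S(s+t,s)u_0-S(s+t,s)w_0\|\to0\qquad(t\to\infty).\tag{5.4}$$

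By (5.3) and (5.4), the limit $U(t)=\lim_{h\to\infty}S(t,t-h)\mathbf 1$ exists uniformly in $t$. It is a solution in $\mathcal P$. Uniqueness and uniform attraction follow from (5.4).

For fixed $h$, the function $t\mapsto S(t,t-h)\mathbf 1$ inherits periodicity from the coefficients. By Gronwall's inequality it also inherits almost periodicity. The same is then true of the uniform limit $U$.

**Proof of (c).** Take $R>\max(1,\sup_t\|u(t)\|)$, and let
$$W=\{t\in[s,s+h]:\|u(t)\|_1\ge1/R\}.$$
If $W\neq\emptyset$, choose greedily $s_0<\dots<s_n$ in $W$ such that $s_{j+1}\ge s_j+\tau_1$ and $W\subset\bigcup_j[s_j,s_j+\tau_1]$. Apply (5.2) on $[s_0,s_n]$. Since $\lambda^+=0$, for every $\delta>0$ there is $C_\delta'$ with
$$1/R\le m|\Omega|\,R\,(1+2\gamma)^{-n}C_\delta'e^{\delta h}.$$
So $n=o(h)$, and hence $|W|=o(h)$, uniformly in $s$. The upper limit in (c) is therefore at most $1/R$. Let $R\to\infty$. ∎

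## 6. Proof of Theorem 4

By Theorem 2(d), $\lambda^-=\lambda^+=0$. Put $\Pi=\Phi(T,0)$.

**(a)** We first construct an adjoint eigenfunctional by Krein's classical argument. The positive functionals $\psi$ on $X$ with $\psi(\mathbf 1)=1$ form a weak-* compact convex set. By the Schauder–Tychonoff theorem, the map $\psi\mapsto(\psi\circ\Pi)/\psi(\Pi\mathbf 1)$ has a fixed point. So $\psi\circ\Pi=r\psi$ for some $r>0$. Since $\min\Pi^n\mathbf 1\le r^n\le\|\Pi^n\|$, Theorem 1 gives $r=1$.

Define $\psi_t=\psi\circ\Phi(nT,t)$ for any integer $n$ with $nT\ge t$. This does not depend on $n$. Choosing $nT\in[t+\tau,t+\tau+T]$, Lemma 1 and (2.1) give $\psi_t(w)\ge c\|w\|_1$ for all $w\ge0$, with $c$ independent of $t$.

Write (1.2) as $u'=Au-g$, where $g=Lu-f(u)\ge0$. Duhamel's formula gives
$$\psi_t(u(t))+\int_0^t\psi_s(g(s))\,ds=\psi_0(u(0)).$$
Hence
$$\sup_{t\ge0}\|u(t)\|_1<\infty,\qquad\int_0^\infty\|g(t)\|_1\,dt<\infty.\tag{6.1}$$

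Suppose $\|u(n_jT)\|_1\ge\eta>0$ along a sequence $n_j\to\infty$. Fix an integer $k$ with $kT\ge\tau$, and put
$$I_j=[(n_j+k)T,(n_j+k+1)T],\qquad w_j(t)=\Phi(t,n_jT)u(n_jT).$$
By Lemma 1, $w_j\ge2a\mathbf 1$ on $I_j$, with $a>0$ independent of $j$. By Duhamel's formula and (6.1), $\sup_{I_j}\|w_j-u\|_1\to0$.

By Chebyshev's inequality and the mass bound in (6.1), we can fix $R\ge\max(1,1/a)$ so that the following holds for large $j$: $u(x,t)\in[1/R,R]^m$ outside a subset of $\Omega\times I_j$ of measure at most $|E|/2$.

The continuous function $\min_{z\in[1/R,R]^m}\sum_i(L(x,t)z-f(x,t,z))_i$ is positive on $E$. It therefore exceeds some $h_0>0$ on a subset of $E$ of measure at least $3|E|/4$. By periodicity, $\int_{I_j}\|g\|_1\ge h_0|E|/4$ for large $j$. This contradicts (6.1).

So $\|u(nT)\|_1\to0$, and (5.1) covers the intermediate times.

**(b), when (N) fails.** Let $z$ be a nonzero, nonnegative periodic solution at $x$, and let $u$ be a nonzero solution of (1.2). By (5.1), the solution starting from a small multiple of $u(0)$ stays below $\mathbf 1$ long enough for Lemma 1 to apply. By comparison, $u(t_0)\gg0$ for some $t_0$.

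Choose $\rho\in(0,1)$ with $u(x,t_0)\ge\rho z(t_0)$. For the ODE at $x$, the function $u(x,\cdot)$ is a supersolution and $\rho z$ is a subsolution. So $u(x,t)\ge\rho z(t)$ for all $t\ge t_0$. Since $z$ is periodic and never zero, $\liminf\|u(t)\|>0$.

**(b), when (N) holds.** Fix $x$. Let $Z:\mathbb R^m_+\to\mathbb R^m_+$ be the period map of the ODE at $x$, and let $G=\Gamma_x(T,0)$. The map $Z$ is continuous and order preserving, and it has no nonzero fixed point. It satisfies $Z(z)\le Gz$ and $Z(\rho z)\ge\rho Z(z)$ for $0\le\rho\le1$. By (2.1), $\|G^n\|\le\|\Pi^n\|$, so $G$ has spectral radius at most $1$.

*Claim 1: no nonzero $z\ge0$ satisfies $Z(z)\ge z$.*

Call an index set $F$ invariant if $G\mathbb R^F\subset\mathbb R^F$. If the claim fails, choose an invariant $F$ of least cardinality that supports such a $z$. The sequence $z_n=Z^n(z)$ is nondecreasing and supported in $F$. It is unbounded, because a limit would be a nonzero fixed point.

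Form the directed graph on $F$ with an edge $k\to i$ when $G_{ik}>0$. Choose a strongly connected component $C$ that receives no edge from $F\setminus C$. Then $F\setminus C$ is invariant, and $(z_n)_C\le G_C^nz_C$, where $G_C$ is the principal submatrix. The matrix $G_C$ has a strictly positive Perron vector with eigenvalue at most $1$, so its powers are bounded.

Any limit point $w$ of $z_n/|z_n|$ is therefore nonzero and supported in $F\setminus C$. For large $n$,
$$Z(z_n/|z_n|)\ge Z(z_n)/|z_n|\ge z_n/|z_n|.$$
So $Z(w)\ge w$, which contradicts the minimality of $F$.

*Claim 2: $Z^n(z)\to0$ for every $z\ge0$.*

For $\eta>0$, Brouwer's theorem gives $z_\eta\gg0$ in the unit simplex and $\mu_\eta>0$ with $Z(z_\eta)+\eta\mathbf 1=\mu_\eta z_\eta$. If $\mu_\eta\ge1$ along a sequence $\eta\to0$, a limit point of $z_\eta$ contradicts Claim 1. So $Z(z_\eta)\le z_\eta$ for some $\eta$.

The orbit of this $z_\eta$ decreases to a fixed point, which must be $0$. Every $z$ satisfies $z\le Rz_\eta$ for some $R\ge1$, and then $Z^n(z)\le RZ^n(z_\eta)\to0$.

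*Conclusion.* Fix $a>0$, and choose $n\ge1$ with $Z^n(a\mathbf 1)\le a\mathbf 1/4$. By continuous dependence, there are $\eta>0$ and a neighbourhood $V$ of $x$ such that, for $y\in V$, the solution of
$$\zeta'=f(y,t,\zeta)+\eta\mathbf 1,\qquad\zeta(0)=a\mathbf 1,$$
satisfies $\zeta(nT)\le a\mathbf 1/2$. For $R\ge1$, $R\zeta$ is a supersolution of this equation.

By (a), $\mathcal K(t)u(t)\le\eta\mathbf 1$ for large $t$. So, for all large $j$ and all $y\in V$,
$$|u(y,(j+n)T)|\le\tfrac12\max\big(a,|u(y,jT)|\big).$$
Hence $\limsup_j\sup_{y\in V}|u(y,jT)|\le a$. Cover $\overline\Omega$ by finitely many such $V$, and then let $a\to0$. This gives $\|u(jT)\|\to0$, and (5.1) gives $\|u(t)\|\to0$.

**(c)** Suppose $z$ is a nonzero, nonnegative periodic solution at $x$. With $g=Lz-f(z)\ge0$,
$$Gz(0)-z(0)=\int_0^T\Gamma_x(T,s)g(s)\,ds.\tag{6.2}$$

In case 1, the right side is positive in every component where $z_i(0)>0$. So $Gz(0)\ge(1+\delta)z(0)$ for some $\delta>0$. This is impossible, since $G$ has spectral radius at most $1$.

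In case 2, $G$ is irreducible, because $G_{ik}\ge e^{-\Lambda T}\int_0^TL_{ik}\,dt$ for $i\ne k$. Pairing (6.2) with its positive left Perron vector gives $g\equiv0$ and $Gz(0)=z(0)$. Then $z(t)\gg0$ for all $t$, and $g\equiv0$ contradicts the hypothesis. ∎

## 7. Sharpness

**Example 1: uniform extinction can fail in the critical case.** Let $\Omega=(0,1)$, $m=2$, $K=\frac14\mathrm{Id}$, and
$$f_1=-2\sqrt x\,u_1+\frac{u_2}{1+u_2}-(u_1-1)_+^2,\qquad f_2=\sqrt x\,u_1-2u_2-u_2^2 .$$
In the notation of [WZ], $d_i=d_i^*=1$ and the reaction is $f+u$. The kernels are $J_i(x,y)=J(x-y)$, where $J$ is a continuous probability density equal to $1/4$ on $[-1,1]$.

The hypotheses of [WZ, Theorem 1.2(3)] all hold:

* $f$ is $C^1$ in $u$ and cooperative, and $D_uf$ is irreducible for all $u\ge0$ when $x>0$.
* $f(x,\rho u)\gg\rho f(x,u)$ for all $x\in[0,1]$, $u\gg0$ and $\rho\in(0,1)$.
* The constant $(3,2)$ is an upper solution, since $\frac34+\frac23-4<0$ and $\frac12+3-8<0$.
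* The generalized principal eigenvalue is $\lambda=0$.

To check the last point, note that
$$L=\begin{pmatrix}-2\sqrt x&1\\ \sqrt x&-2\end{pmatrix}.$$
For $\delta>0$ and $\phi=((\sqrt x+\delta)^{-1},1)$ we have $\int_0^1\phi_1\le2$. Hence
$$(\mathscr L\phi)_1\le\tfrac12-2+2\delta\phi_1+1\le2\delta\phi_1,\qquad(\mathscr L\phi)_2\le\tfrac14+1-2<0 .$$
So $\lambda\le2\delta$ for every $\delta>0$. On the other hand $\Gamma_0(t,0)_{11}=1$, so $\lambda\ge0$.

However, $(1,0)$ is an equilibrium of the ODE at $x=0$. The solution with $u(0)=\mathbf 1$ therefore satisfies $u_1(0,t)\ge1$ for all $t\ge0$. By Theorem 4, every solution tends to zero in $L^1$, but no nonzero solution does so uniformly. The gap in [WZ] is that the strong maximum principle in its Lemma 4.2 overlooks solutions supported on a null set.

This example also shows that Theorem 1 fails with $\delta=0$. For $w(t)=\Phi(t,0)\mathbf 1$ we have $\partial_tw_1(0,t)\ge\frac14\min w(t)$. A bound $\max w\le C\min w$ would force exponential growth, contradicting $\lambda=0$.

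**Example 2: the time average in Theorem 3(c) is needed.** This example is in the spirit of the pinched attractors of quasi-periodically forced systems [Ke]. For $n\ge1$ put
$$t_n=\frac{4^n-1}3,\qquad q_n(t)=2^n\cos\frac{2\pi(t-t_n)}{4^n},\qquad b=\sum_{n\ge1}q_n' .$$
The series converges uniformly, so $b$ is almost periodic with mean zero. Take $\Omega=(0,1)$, $m=1$, $K=1$ and $f=(b(t)-1)u-u^2$. Then (F1)–(F3) hold and $\lambda^\pm=0$. The solution with $u(0)=1$ is bounded and independent of $x$, and
$$\frac1{u(t)}=e^{-\int_0^tb}+\int_0^te^{-\int_s^tb}\,ds .$$

If $n\le k$, then $t_k-t_n\in4^n\mathbb Z$, so $q_n$ is maximal at $t_k$. If $n>k$, then $q_n$ increases on $[0,t_k]$. Hence, for $0\le s\le t_k$, every term of
$$\int_s^{t_k}b=\sum_n\big(q_n(t_k)-q_n(s)\big)$$
is nonnegative.

If $h=t_k-s\ge1$, choose $n$ with $4^n/8\le h<4^n/2$. Then $1\le n\le k$, and the $n$-th term is at least $2^n(1-\cos\frac\pi4)\ge0.4\sqrt h$. Therefore
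$$\frac1{u(t_k)}\le2+\int_0^\infty e^{-0.4\sqrt h}\,dh<15\qquad\text{for all }k.$$
So $\|u(t)\|_1$ does not tend to zero.

## 8. The question of Onyido and Shen

Let $D$ be a bounded domain or $\mathbb R^N$, and let
$$\mathscr L\phi=-\phi_t+\int_DJ(y-x)\phi(t,y)\,dy+a(t,x)\phi .$$
As in [OS1], $J$ is a $C^1$ probability density with $J(0)>0$, and $J,\nabla J$ decay exponentially. The coefficient $a$ is bounded, uniformly continuous and almost periodic in $t$. Test functions are nonnegative, bounded, uniformly continuous, and locally absolutely continuous in $t$. Define
$$\lambda_{PE}=\sup\{\lambda:\mathscr L\phi\ge\lambda\phi\text{ for some }\phi\text{ with }\inf_t\phi(t,\cdot)\not\equiv0\},$$
$$\lambda'_{PE}=\inf\{\lambda:\mathscr L\phi\le\lambda\phi\text{ for some }\phi\text{ with }\inf\phi>0\}.$$
By [OS1, Theorems 1.1 and 1.2], $\lambda_{PE}\le\lambda'_{PE}=\lambda^\pm$. Section 1.3 of that paper asks whether equality always holds.

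**Theorem 5.** We have $\lambda_{PE}=\lambda_{PE}'$ if $D$ is bounded, or if $D=\mathbb R^N$ and $a$ is almost periodic in $(t,x)$. For $D=\mathbb R$, equality can fail without almost periodicity in $x$.

*Proof.* For bounded $D$, the functions $\phi_\varepsilon$ are admissible test functions. Theorem 2 then gives $\lambda_{PE}\ge\lambda^-=\lambda_{PE}'$.

**The whole space.** Let $D=\mathbb R^N$, and let $a$ be almost periodic in $(t,x)$. The construction of $\phi_\varepsilon$ from (4.2) and (4.3) uses only comparison. It therefore works in the space of bounded uniformly continuous functions on $\mathbb R^N$, and it gives $|v_\varepsilon|\le\Lambda:=1+\|a\|_\infty$.

Multiplying a solution of (4.2) with coefficient $\tilde a$ by $e^{\|a-\tilde a\|_\infty/\varepsilon}$ gives a supersolution for $a$. Hence
$$\|v_\varepsilon[a]-v_\varepsilon[\tilde a]\|_\infty\le\|a-\tilde a\|_\infty .$$
So the functions $\tilde a\mapsto v_\varepsilon[\tilde a](0,0)$ are uniformly bounded and $1$-Lipschitz on the compact space-time hull of $a$. By uniqueness, $v_\varepsilon[\cdot]$ commutes with translations. By the Arzelà–Ascoli theorem, along a sequence $\varepsilon\to0$, $v_\varepsilon$ converges uniformly on $\mathbb R^{1+N}$ to an almost periodic function $v$.

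The equation for $v_\varepsilon$ is
$$\partial_tv_\varepsilon(t,x)=\varepsilon\Big(\int J(y-x)e^{(v_\varepsilon(t,y)-v_\varepsilon(t,x))/\varepsilon}dy+a-v_\varepsilon\Big).$$
It gives $\partial_tv_\varepsilon\ge-2\Lambda\varepsilon$. So $v$ is nondecreasing in $t$. Being almost periodic, it is independent of $t$.

Suppose $v(y)>v(x)$ for two points with $J(y-x)>0$. Then there are $c,\eta>0$ such that, for small $\varepsilon$ in the sequence and all $t$,
$$\partial_tv_\varepsilon(t,x)\ge\varepsilon(ce^{\eta/\varepsilon}-2\Lambda)\ge1.$$
This contradicts the boundedness of $v_\varepsilon$. Since $J>0$ near $0$, $v$ is locally constant, and hence equal to a constant $\lambda$. From $\mathscr L\phi_\varepsilon=v_\varepsilon\phi_\varepsilon$ we get $\lambda_{PE}'\le\lambda\le\lambda_{PE}$.

**The counterexample.** Take $J\in C_c^1(\mathbb R)$ as above with negative mean. Choose $p>0$ with $j:=\int J(z)e^{pz}dz<1$. Then choose $\mu\in(j,1)$, and $x_0$ with $(\mu-j)e^{px_0}\ge1$. Let $a=a(x)$ be continuous and nondecreasing, with $a=-1$ for $x\le x_0$ and $a=0$ for $x\ge x_0+1$. The function $\psi=1+e^{px}$ satisfies
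$$\int J(y-x)\psi(y)\,dy=1+je^{px}\le(\mu-a(x))\psi(x).$$

Suppose a test function satisfies $\mathscr L\phi\ge\lambda\phi$ with $\lambda>\mu$, and put $M=\sup\phi/\psi$. Then $\phi_t\le M(\mu-a)\psi-(\lambda-a)\phi$. Integrating from $t=-\infty$ gives
$$\frac\phi\psi\le M\,\frac{\mu-a}{\lambda-a}\le M\,\frac{\mu+1}{\lambda+1}.$$
So $M=0$. Thus $\lambda_{PE}\le\mu<1$.

On the other hand, $J$ has compact support, so for each $n$ we have $(A^n1)(x)=1$ for large $x$. Hence $(e^{tA}1)(x)\to e^t$ as $x\to+\infty$. Therefore $\lambda'_{PE}=\lambda^+\ge1$. ∎
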